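\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}

\title{Termination of Linear Loops over the Integers:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the question of whether a while loop with affine guards and an
affine update halts on every integer input. Hosseini, Ouaknine, and
Worrell proved in 2019 that this question is decidable, as Tiwari had
conjectured. Their argument combines Diophantine approximation,
multiplicative relations among algebraic numbers, the flatness theorem,
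and integer programming over convex semi-algebraic sets. We give a short
proof that uses none of these. It reduces termination to finitely many
ordinary linear programs and integer linear programs. The main step is
an explicit formula that turns solutions of these programs into an
integer input from which the guards eventually hold forever.
\end{abstract}

\section{Introduction}

A \emph{single-path affine loop}, or \emph{linear loop}, is a program
\begin{equation}\label{eq:loop}
  \mathit{while}\;\bigl(g_1(\bx)>0\wedge\dots\wedge g_m(\bx)>0\bigr)\;
  \mathit{do}\;\bx:=A\bx+\bm a\,,
\end{equation}
where $A\in\ZZ^{d\times d}$, $\bm a\in\ZZ^d$, and the guards $g_i$ are
affine functions with integer coefficients. The loop \emph{terminates
over the integers} if it halts from every initial value in $\ZZ^d$.

Tiwari~\cite{T04} decided the corresponding question over $\RR$ and
conjectured decidability over $\ZZ$. Braverman~\cite{B06} settled the
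problem over $\QQ$, and over $\ZZ$ for homogeneous loops. Ouaknine,
Sousa Pinto, and Worrell~\cite{OPW15} treated integer loops with $A$
diagonalisable, and Hosseini, Ouaknine, and Worrell~\cite{HOW19} proved
the conjecture in full. The obstacle is that a positive eigenvalue may
have the same modulus as some non-real ones, so that no single term
controls the sign of a guard. For a fixed initial value such ties lead
to open problems in number theory~\cite{OW14}.

The proof in~\cite{HOW19} analyses the tied terms on a torus, which it
computes using Masser's bound on multiplicative relations and
Kronecker's approximation theorem. It handles borderline initial values
by finding an integer point inside the convex hull of their orbit, using
the flatness theorem and the growth of non-degenerate recurrences. It
concludes with the algorithm of Khachiyan and Porkolab for integer
points in convex semi-algebraic sets. The account in the recent
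survey~\cite{BGOW26} also rests on the torus, the flatness theorem, and
this algorithm, and we know of no simpler proof in the literature.

In this paper we reprove the theorem of~\cite{HOW19} by breaking the
ties rather than analysing them. Let $M$ be the update matrix in
homogeneous coordinates. For suitable integer vectors $\bz$ and $\bw$ we
start the loop at
\begin{equation}\label{eq:witness}
  \bz_t:=\bz+(M-I)(M+I)^t\bw\,,\qquad t\text{ large}.
\end{equation}
This point is integral by construction. The factor $(M+I)^t$ favours a
positive eigenvalue $\rho$ over all others of the same modulus, because
\begin{equation}\label{eq:triangle}
  |\lambda+1|<\rho+1\qquad\text{whenever }|\lambda|=\rho
  \text{ and }\lambda\neq\rho\,.
\end{equation}
This takes care of the guards that grow exponentially. The factor $M-I$
preserves the homogenising coordinate, as well as the leading
coefficients of the remaining guards, which turn out to be polynomials
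in the number of iterations. The conditions required of $\bz$ and $\bw$
are all linear.

Our tools are the closed form of a linear recurrence, a pigeonhole
argument on roots of unity, exact computation with algebraic numbers,
and linear and integer linear programming. The last cannot be avoided:
when the update is the identity, non-termination is precisely
feasibility of an integer linear program.

Several ingredients come from earlier work. The use of eventual
non-termination, and of scaling to pass from rational to integer points,
follows~\cite{B06}. Passing to a power of the update is as
in~\cite{OPW15,HOW19}. Proposition~\ref{prop:necessary} is a classical
fact in the spirit of Pringsheim's theorem; see~\cite[Lemma~4]{B06}
and~\cite{BG07}. The idea of trading a hard initial value for a
combination of its iterates is from~\cite{HOW19}, where the combinations
are convex. Adding the identity to isolate a positive eigenvalue is a
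familiar device in Perron--Frobenius theory. Rebiha, Moura, and
Matringe~\cite{RMM14} obtained linear conditions for eventual
non-termination under a spectral hypothesis that rules out the difficult
ties. Finally, for non-deterministic loops over $\RR$, Karimov,
Ouaknine, and Worrell~\cite{KOW26} also treat polynomial and exponential
growth separately and add runs of different growth rates; their result
does not cover $\ZZ$. What we believe to be new is the
construction~\eqref{eq:witness} and the resulting criterion,
Proposition~\ref{prop:char}.

\section{Background}

\subsection{Linear Recurrences}\label{sec:lrs}

Let $S$ be the shift on sequences $u=\langle u_n:n\geq0\rangle$, given by
$(Su)_n=u_{n+1}$. A polynomial $p$ \emph{annihilates} $u$ if $p(S)u=0$.

Let $p=\prod_\lambda(X-\lambda)^{e_\lambda}\in\ZZ[X]$ be monic and
non-constant, with $p(0)\neq0$. The sequences annihilated by $p$ are
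exactly those of the form
\begin{equation}\label{eq:closed}
  u_n=\sum_\lambda P_\lambda(n)\lambda^n\,,\qquad
  P_\lambda\in\CC[X],\quad\deg P_\lambda<e_\lambda\,,
\end{equation}
and $u$ determines the $P_\lambda$ (see, e.g.,~\cite[Section~1.1]{EPSW03}).

Write $\rho$ for the largest modulus of a root of $p$. Since
$|p(0)|\geq1$, we have $\rho\geq1$. Write $e$ for the largest
multiplicity of a root of modulus $\rho$, and $\Gamma$ for the set of
roots of modulus $\rho$ and multiplicity $e$. These are the
\emph{dominant roots} of $p$. For $\lambda\in\Gamma$ let $c_\lambda(u)$
be the coefficient of $X^{e-1}$ in $P_\lambda$. By~\eqref{eq:closed},
\begin{equation}\label{eq:asymptotic}
  \frac{u_n}{n^{e-1}\rho^n}
  =\sum_{\lambda\in\Gamma}c_\lambda(u)\,(\lambda/\rho)^n+o(1)
  \qquad\text{as }n\to\infty\,.
\end{equation}
Each $c_\lambda$ is linear in $u$, and shifting replaces $P_\lambda(n)$
by $\lambda P_\lambda(n+1)$. Hence for every polynomial $q$,
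\begin{equation}\label{eq:shift}
  c_\lambda(q(S)u)=q(\lambda)\,c_\lambda(u)\,.
\end{equation}

We call $p$ \emph{admissible} if $\rho\in\Gamma$, that is, if one of its
dominant roots is positive. In this case the sign of $c_\rho(u)$ can be
read off from the first few terms of $u$.

\begin{proposition}\label{prop:sign}
  Let $p$ be admissible and put $r:=p/(X-\rho)$. There is $\kappa>0$
  such that $(r(S)u)_0=\kappa\,c_\rho(u)$ for every sequence $u$
  annihilated by $p$. In particular, $c_\rho(u)$ is real if $u$ is real.
\end{proposition}
\begin{proof}
  Write $r=(X-\rho)^{e-1}s$. The polynomial $s$ is real and monic and
  has no root in $[\rho,\infty)$, so $s(\rho)>0$. The operator $s(S)$
  annihilates the terms of~\eqref{eq:closed} with $\lambda\neq\rho$.
  The operator $S-\rho$ maps $P(n)\rho^n$ to
  $\rho\,(P(n+1)-P(n))\,\rho^n$. Thus
  $(r(S)u)_n=s(\rho)\,(e-1)!\,\rho^{e-1}\,c_\rho(u)\,\rho^n$.
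\end{proof}

Suppose that a non-zero integer sequence $u$ is annihilated by a monic
$\chi\in\ZZ[X]$ with $\chi(0)\neq0$. The \emph{minimal polynomial} of $u$
is the monic $p\in\CC[X]$ of least degree that annihilates $u$. It is
non-constant and divides $\chi$. Its coefficients are the unique
solution of a rational linear system, so they are rational, and by
Gauss's lemma they are integers. For this $p$ we have
$c_\lambda(u)\neq0$ for every $\lambda\in\Gamma$, since otherwise
$p/(X-\lambda)$ would annihilate $u$.

\subsection{Roots of Unity}

The next lemma is due to Kronecker~\cite{K1857}. It is unrelated to his
approximation theorem, and we recall its short proof.

\begin{lemma}\label{lem:kronecker}
  If every root $\lambda$ of a monic $p\in\ZZ[X]$ satisfies
  $0<|\lambda|\leq1$, then every root of $p$ is a root of unity.
\end{lemma}
\begin{proof}
  Let $C$ be the companion matrix of $p$. For $n\geq1$ the
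  characteristic polynomial of $C^n$ has roots $\lambda^n$, so its
  coefficients are integers of absolute value at most $2^{\deg p}$.
  There are only finitely many such polynomials. Hence each root
  $\lambda$ has only finitely many distinct powers.
\end{proof}

\subsection{Linear Constraints}\label{sec:linear}

We use the following standard algorithmic facts.
\begin{enumerate}
\item[(F1)] One can factor polynomials in $\ZZ[X]$, compute their complex
  roots as algebraic numbers, do exact arithmetic with these, and compare
  real algebraic numbers~\cite{BPR06,C93}.
\item[(F2)] One can decide whether a finite system of linear equations
  and inequalities with real algebraic coefficients has a real solution,
  by Fourier--Motzkin elimination~\cite[Section~12.2]{S86} and (F1).
\item[(F3)] One can decide whether a finite system of linear equations
  and inequalities with integer coefficients has an integer
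  solution~\cite[Chapters~17 and~18]{S86}.
\end{enumerate}

\section{Termination Analysis via Dominant Roots}\label{sec:dominant}

We put the loop~\eqref{eq:loop} in homogeneous form. A \emph{state} is a
vector in $\ZZ^{d+1}$ whose last coordinate is $1$. The update is
multiplication by
$M:=\begin{psmallmatrix}A&\bm a\\0&1\end{psmallmatrix}$, and each $g_i$
becomes a linear form on $\RR^{d+1}$ with integer coefficients. For
$\bx\in\RR^{d+1}$ define the \emph{guard sequences}
\[
  u^{(i)}(\bx):=\langle g_i(M^n\bx):n\geq0\rangle\,,\qquad i=1,\dots,m\,.
\]
They are linear in $\bx$, and for every real polynomial $q$ we have
\begin{equation}\label{eq:intertwine}
  u^{(i)}(q(M)\bx)=q(S)\,u^{(i)}(\bx)\,.
\end{equation}
A state is \emph{non-terminating} if all terms of its guard sequences
are positive. A real sequence is \emph{ultimately positive} if all but
finitely many of its terms are positive. If every guard sequence of a
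state $\bz$ is ultimately positive, then $M^N\bz$ is a non-terminating
state for $N$ large.

\begin{proposition}\label{prop:power}
  From a given loop one can compute a loop with the same non-terminating
  states whose matrix has no root of unity other than $1$ as an
  eigenvalue.
\end{proposition}
\begin{proof}
  If an eigenvalue of $M$ is a root of unity of order $k$, then Euler's
  function satisfies $\sqrt{k/2}\leq\varphi(k)\leq d+1$. So $k$ divides
  $L:=(2(d+1)^2)!$. Take the loop with matrix $M^L$ and guards
  $g_i\circ M^j$, for $1\leq i\leq m$ and $0\leq j<L$. It has the same
  non-terminating states. Its eigenvalues are the $\lambda^L$ with
  $\lambda$ an eigenvalue of $M$. If $\lambda^L$ is a root of unity then
  so is $\lambda$, and hence $\lambda^L=1$.
\end{proof}

In this section and the next we consider one guard sequence at a time.
We start with a necessary condition for positivity.

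\begin{proposition}\label{prop:necessary}
  Let $u$ be a sequence of positive integers annihilated by a monic
  $\chi\in\ZZ[X]$ with $\chi(0)\neq0$. Then the minimal polynomial $p$
  of $u$ is admissible, and $c_\rho(u)>0$.
\end{proposition}
\begin{proof}
  For $\mu\in\CC$ with $|\mu|=\rho$ consider the averages
  \[
    a_N(\mu):=\frac1N\sum_{n=1}^N\frac{u_n}{n^{e-1}\mu^n}\,.
  \]
  If $|\gamma|=1$ and $\gamma\neq1$ then
  $\frac1N\sum_{n=1}^N\gamma^n\to0$. So by~\eqref{eq:asymptotic},
  $a_N(\mu)$ tends to $c_\mu(u)$ if $\mu\in\Gamma$, and to $0$
  otherwise. Pick any $\lambda\in\Gamma$. As $u$ is positive,
  $a_N(\rho)\geq|a_N(\lambda)|$ for all $N$. Therefore
  $\lim_N a_N(\rho)\geq|c_\lambda(u)|$, which is positive by minimality
  of $p$. It follows that $\rho\in\Gamma$ and $c_\rho(u)>0$.
\end{proof}

The condition is far from sufficient. For example,
$u_n=5^n+(3+4\mathrm i)^n+(3-4\mathrm i)^n$ has $c_5(u)=1$ but is
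negative infinitely often, because three dominant roots compete.

\section{Breaking Ties among Dominant Roots}\label{sec:ties}

The following lemma shows that the necessary condition becomes
sufficient once we may modify the sequence. The same modification works
for every $p$, which will let us treat all guards at once.

\begin{lemma}\label{lem:ties}
  Let $p$ be admissible, and assume that no root of unity other than $1$
  is a root of $p$. Let $u$ and $v$ be real sequences annihilated by $p$
  such that either
  \[
    \text{(a) }\ \rho=1\text{ and }c_\rho(u)>0\,,\qquad\text{or}\qquad
    \text{(b) }\ \rho>1\text{ and }c_\rho(v)>0\,.
  \]
  Then for all sufficiently large $t$ the sequence
  $y^{(t)}:=u+(S-1)(S+1)^t\,v$ is ultimately positive.
\end{lemma}
\begin{proof}
  The sequence $y^{(t)}$ is real and annihilated by $p$.
  By~\eqref{eq:asymptotic} it is ultimately positive provided that
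  \begin{equation}\label{eq:goal}
    c_\rho(y^{(t)})>\sum_{\lambda\in\Gamma\setminus\{\rho\}}
    |c_\lambda(y^{(t)})|\,.
  \end{equation}
  By~\eqref{eq:shift}, for each $\lambda\in\Gamma$ we have
  \[
    c_\lambda(y^{(t)})
    =c_\lambda(u)+(\lambda-1)(\lambda+1)^t\,c_\lambda(v)\,.
  \]

  In Case~(a), all roots of $p$ are roots of unity by
  Lemma~\ref{lem:kronecker}, so $\Gamma=\{1\}$. Then~\eqref{eq:goal}
  reads $c_1(u)>0$, and holds for every $t$.

  In Case~(b), divide~\eqref{eq:goal} by $(\rho+1)^t$ and let
  $t\to\infty$. The left side tends to $(\rho-1)\,c_\rho(v)>0$, while
  the right side tends to $0$ by~\eqref{eq:triangle}.
  So~\eqref{eq:goal} holds for all large $t$.
\end{proof}

\section{Multiple Guards}\label{sec:multiple}

We return to the loop~\eqref{eq:loop}. By Proposition~\ref{prop:power}
we may assume that $1$ is the only root of unity among the eigenvalues
of $M$. Write the characteristic polynomial of $M$ as $X^k\chi$ with
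$\chi(0)\neq0$.

A \emph{profile} is a tuple $(p_1,\dots,p_m)$ of admissible monic
divisors of $\chi$ in $\ZZ[X]$. There are finitely many profiles. Given
one, let $\rho_i\geq1$ be the positive dominant root of $p_i$, let
$r_i:=p_i/(X-\rho_i)$, and define
\begin{align*}
  V&:=\{\bx\in\RR^{d+1}:g_i(M^np_i(M)\bx)=0
        \text{ for }1\leq i\leq m\text{ and }0\leq n\leq d\}\,,\\
  \ell_i(\bx)&:=g_i(r_i(M)\bx)\,,\qquad i=1,\dots,m\,.
\end{align*}
By~\eqref{eq:intertwine} and the Cayley--Hamilton theorem, $\bx\in V$ if
and only if $p_i$ annihilates $u^{(i)}(\bx)$ for every $i$. For such
$\bx$, Proposition~\ref{prop:sign} applied to $p_i$ shows that
\begin{equation}\label{eq:sign}
  \ell_i(\bx)>0\quad\Longleftrightarrow\quad
  c_{\rho_i}(u^{(i)}(\bx))>0\,.
\end{equation}

\begin{proposition}\label{prop:char}
  The loop has a non-terminating state if and only if some profile
  satisfies both of the following conditions.
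  \begin{enumerate}
  \item[\textup{(Z)}] There is a state $\bz\in V$ such that
    $\ell_i(\bz)>0$ for all $i$ with $\rho_i=1$.
  \item[\textup{(R)}] There is a real vector $\bw\in V$ such that
    $\ell_i(\bw)>0$ for all $i$ with $\rho_i>1$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $\bz$ be a non-terminating state. Replacing $\bz$ by $M^k\bz$, we
  may assume that $\chi(M)\bz=0$. Each $u^{(i)}(\bz)$ is then a sequence
  of positive integers annihilated by $\chi$. Let $p_i$ be its minimal
  polynomial. By Proposition~\ref{prop:necessary} and~\eqref{eq:sign},
  $(p_1,\dots,p_m)$ is a profile, $\bz\in V$, and $\ell_i(\bz)>0$ for
  all $i$. Thus (Z) holds, and so does (R) with $\bw=\bz$.

  Conversely, let $\bz$ and $\bw$ satisfy (Z) and (R) for some profile.
  The space $V$ is defined by integer equations, so its rational points
  are dense in it. The inequalities in (R) are strict and homogeneous.
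  After perturbing $\bw$ within $V$ and clearing denominators, we may
  therefore assume that $\bw\in\ZZ^{d+1}$. The last row of $M-I$ is
  zero, so
  \[
    \bz_t=\bz+(M-I)(M+I)^t\bw
  \]
  is a state for every $t\geq0$. By~\eqref{eq:intertwine} its guard
  sequences are
  \[
    u^{(i)}(\bz_t)=u^{(i)}(\bz)+(S-1)(S+1)^t\,u^{(i)}(\bw)\,.
  \]
  In view of~\eqref{eq:sign}, Lemma~\ref{lem:ties} applies to each of
  them, with $p=p_i$. Hence for $t$ large all $m$ guard sequences of
  $\bz_t$ are ultimately positive, and some $M^N\bz_t$ is a
  non-terminating state.
\end{proof}

The decision procedure is now as follows.
\begin{enumerate}
\item Transform the loop as in Proposition~\ref{prop:power}.
\item Factor $\chi$ and list all profiles.
\item Answer ``non-terminating'' if some profile satisfies both (Z)
  and (R), and ``terminating'' if none does.
\end{enumerate}

Step~2 is effective by (F1), since testing admissibility only requires
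comparing the moduli and multiplicities of roots. In Step~3, the
equations defining $V$ have integer coefficients. When $\rho_i=1$ the
polynomial $r_i=p_i/(X-1)$ lies in $\ZZ[X]$, so $\ell_i$ has integer
coefficients too. Thus (Z) is an integer linear program, which we decide
by (F3). Condition (R) is a system of linear constraints over $\RR$ with
real algebraic coefficients, which we decide by (F2). In both systems
``${}>0$'' may be replaced by ``${}\geq1$'', by integrality in (Z) and by
scaling in (R).

This completes the proof of the main theorem of~\cite{HOW19}.

\begin{theorem}
  It is decidable whether a given single-path affine
  loop~\eqref{eq:loop} terminates over the integers.
\end{theorem}

\end{document}
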